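\documentclass[12pt]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem*{restated}{Theorem 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PakStatement}{Given $k,D\in\mathbb N$ and $\delta>0$, there are $\eta,\alpha,C>0$ with the following property. If $G$ is an $\eta$-uniform graph with $n$ vertices and at least $Cn$ edges, then in every $k$-edge-coloring of $G$ some color class contains a copy of every subdivision $H^\sigma$ such that $\Delta(H)\le D$, $v(H^\sigma)\le\alpha n$ and $\sigma(e)\ge\delta\log n$ for all $e\in E(H)$.}

\title{Starting over is cheap: a short proof that long subdivisions have linear size-Ramsey numbers}
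\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Dragani\'c, Krivelevich and Nenadov settled a conjecture of Pak by showing that every edge-colored, sufficiently uniform graph contains monochromatic copies of all logarithmically long subdivisions of bounded degree graphs, up to linear size. We give a short, self-contained proof of their theorem at full strength. It uses neither the regularity lemma nor the Friedman--Pippenger technique, which are replaced by two elementary observations.
\begin{itemize}
\item Long subdivisions can be embedded greedily. A branching vertex that gets stuck is thrown away and embedded afresh, and a direct count shows that this happens rarely.
\item The property of having an edge between every two large disjoint sets is inherited by a monochromatic subgraph of linear order.
\end{itemize}
\end{abstract}

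\section{Introduction}

The most naive way to find a graph inside a sparse expander is to build it piece by piece out of unused vertices. The obstacle is well known: a vertex that still needs new neighbors may find that all of them have been taken. The usual remedy, going back to Friedman and Pippenger \cite{FP}, is to prevent this by maintaining a Hall-type inequality for all small vertex sets at once. In this paper we show that for long subdivisions no prevention is needed. One can let vertices get stuck and replace them when they do.

\subsection{Size-Ramsey numbers of long subdivisions}

The \emph{size-Ramsey number} $\hat R_k(F)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, is the least number of edges in a graph all of whose $k$-edge-colorings contain a monochromatic copy of $F$. It is linear in $v(F)$ for paths \cite{Beck}, bounded degree trees \cite{FP} and cycles \cite{HKL}, but not for all bounded degree graphs \cite{RS}.

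For a graph $H$ and a function $\sigma\colon E(H)\to\mathbb N$, the \emph{subdivision} $H^\sigma$ arises from $H$ by turning the edges $e$ into internally disjoint paths of lengths $\sigma(e)$. Pak predicted that subdividing logarithmically many times restores linearity.

\begin{conjecture}[\cite{Pak}]\label{conj:pak}
Given $k,D\in\mathbb N$, there are $C,L>0$ such that $\hat R_k(H^\sigma)\le Cv(H^\sigma)$ whenever $\Delta(H)\le D$ and $\sigma$ is a constant function with value at least $L\log v(H^\sigma)$.
\end{conjecture}

Dragani\'c, Krivelevich and Nenadov \cite{DKN} proved much more, namely that any sufficiently uniform graph can serve as the host.

\begin{Definition}
Let $0<\eta\le1$. An $n$-vertex graph $G$ of density $p=e(G)/\binom n2$ is \emph{$\eta$-uniform} if $\big|e(X,Y)-p|X||Y|\big|\le\eta p|X||Y|$ for all disjoint $X,Y\subseteq V(G)$ with $|X|,|Y|\ge\eta n$.
\end{Definition}

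\begin{main}[\cite{DKN}]\label{thm:pak}
\PakStatement
\end{main}

A random graph of large constant average degree is typically $\eta$-uniform, so Conjecture \ref{conj:pak} follows. Our aim is a simple proof of Theorem \ref{thm:pak}. We will use only the following consequence of uniformity.

\begin{Definition}
For $m\in\mathbb N$, a graph is \emph{$m$-joined} if it has an edge between every two disjoint sets of at least $m$ vertices each.
\end{Definition}

\subsection{Earlier proofs and the present one}

The proof in \cite{DKN} obtains three pairwise regular sets in one color from the sparse regularity lemma, via \cite{HKL}. It then embeds the subdivision by a variant of the Friedman--Pippenger theorem, combined with Johannsen's roll-back idea, and uses the third set to control parities.

Javadi, Kohayakawa and Miralaei \cite{JKM1} reproved Conjecture \ref{conj:pak} without regularity, with good constants and also in the induced setting. Their hosts are random hypergraphs with a Ramsey gadget in each edge, so their result does not cover arbitrary uniform hosts, and they too use a Friedman--Pippenger type extension method. A second paper of theirs \cite{JKM2} treats bipartite subdivisions by finding a joined bipartite graph in one color and applying roll-backs in it. Letzter, Pokrovskiy and Yepremyan \cite{LPY} extended the linear bound to powers of long subdivisions, with hosts built from powers of joined graphs.

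Our proof has two parts. The first is an embedding theorem for joined graphs (Theorem \ref{thm:embed}). Statements of this kind are known, and bipartite versions appear in \cite{JKM2,LPY}; what we contribute is the argument. We give each branching vertex $\ell=\Theta(\log n)$ vertices on each of its edges in advance. These form a \emph{leg}, and the path for the edge may leave from any vertex of the leg. So we get stuck only when a whole leg consists of vertices that no longer expand. In that case we abandon the branching vertex together with its paths. This wastes $O(D\ell)$ vertices but exhibits $\ell$ new non-expanding ones. An $m$-joined graph has only $O(Dm)$ of those, so the total waste is $O(D^2m)$.

Discarding pieces that fail to expand is an idea from the theory of graph minors. It is used by Alon, Seymour and Thomas \cite{AST} and by Plotkin, Rao and Smith \cite{PRS}, and for expanders by Krivelevich and Nenadov \cite{KN1,KN2} (see also \cite{Kri}). The legs are what allows us to use it for subdivisions with prescribed path lengths.

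The second part (Lemma \ref{lem:ramsey}) finds a monochromatic joined subgraph. This subgraph is joined as a whole, rather than across a bipartition, so parity plays no role. We obtain it by repeatedly splitting along pairs of sets that miss a color, in the manner of Erd\H{o}s and Hajnal \cite{EH} and of Graham, R\"odl and Ruci\'nski \cite{GRR}. Related dichotomies are used for size-Ramsey numbers in \cite{Berger,JKM2}.

Since our procedure chooses its own branching vertices, it does not address the results of \cite{DKN} on joining prescribed pairs of vertices or on topological minors.

\subsection{Outline of the paper and notation}

Section \ref{sec:embed} contains the embedding theorem. In Section \ref{sec:ramsey} we prove the coloring lemma and deduce Theorem \ref{thm:pak}. No outside result is used in the proofs.

\paragraph{Notation.} We write $v(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The length of a path is its number of edges. Logarithms are natural unless a base is shown, and $\mathbb N=\{1,2,\dots\}$.

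\section{A greedy embedding theorem}\label{sec:embed}

Throughout this section $m,\ell,K\in\mathbb N$ satisfy
\begin{equation}\label{eq:par}
2^{10\ell}\le m\le K^{\ell},
\end{equation}
and $G$ is an $m$-joined graph.

\subsection{Almost all vertices reach far}

\begin{Definition}
Let $W\subseteq V(G)$ and $x\in V(G)$. A \emph{$W$-path from $x$} is a path that starts at $x$ and has all its other vertices in $W$. We call $x$ \emph{$W$-rich} if, for each integer $j$ with $\ell\le j\le10\ell$, at least $m$ vertices occur as the last vertex of a $W$-path of length $j$ from $x$.
\end{Definition}

The next proof begins with the standard step of removing a largest non-expanding set; compare \cite[Lemma 3.1]{DKN}.

\begin{lemma}\label{lem:rich}
If $|W|\ge9Km$, then fewer than $m$ vertices of $G$ fail to be $W$-rich.
\end{lemma}

\begin{proof}
For $X\subseteq V(G)$, let $\Gamma(X)$ consist of $X$ and all vertices of $W$ with a neighbor in $X$. Let $B$ be a largest set, possibly empty, with $|B|\le2m$ and $|\Gamma(B)|\le4K|B|$. The set $W\setminus\Gamma(B)$ has at least $Km\ge m$ vertices, is disjoint from $B$ and sends no edge to $B$. Hence $|B|<m$. By the maximality of $B$, every $X\subseteq V(G)\setminus B$ with $1\le|X|\le m$ now satisfies
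\begin{equation}\label{eq:exp}
|\Gamma(X)\setminus B|\ge|\Gamma(X\cup B)|-|\Gamma(B)|>4K|X|.
\end{equation}

We show that every $x\notin B$ is $W$-rich. Fix $\ell\le j\le10\ell$ and put $\lambda=m^{1/j}$, so that $2\le\lambda\le K$ by \eqref{eq:par}. Starting from $X_0=\{x\}$, we choose pairwise disjoint sets $X_0,\dots,X_j\subseteq V(G)\setminus B$ with $|X_i|=\lfloor\lambda^i\rfloor$ and $X_{i+1}\subseteq\Gamma(X_i)$. Once $X_0,\dots,X_i$ are chosen, for some $i<j$, there is room for $X_{i+1}$, because \eqref{eq:exp} gives
\[
|\Gamma(X_i)\setminus B|>4K\lfloor\lambda^i\rfloor\ge2\lambda^{i+1}\ge1+\lambda+\dots+\lambda^{i+1}.
\]
As $X_{i+1}$ is disjoint from $X_i$, each of its vertices lies in $W$ and has a neighbor in $X_i$. So each of the $m$ vertices of $X_j$ ends a $W$-path of length $j$ from $x$.
\end{proof}

\subsection{Embedding with discards}

\begin{thm}\label{thm:embed}
Let $D\ge2$, assume \eqref{eq:par}, and let $G$ be an $m$-joined graph with at least $D(9K+15D^2)m$ vertices. Then $G$ contains every subdivision $H^\sigma$ such that $\Delta(H)\le D$, $v(H^\sigma)\le m$ and $\sigma(e)\ge5\ell$ for all $e\in E(H)$.
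\end{thm}

\begin{proof}
By declaring some of the subdividing vertices to be vertices of $H$, we may assume that $5\ell\le\sigma(e)<10\ell$ for every $e$. Note that
\begin{equation}\label{eq:size}
v(H)+4\ell e(H)\le v(H^\sigma)\le m.
\end{equation}

A \emph{spider} for $v\in V(H)$ consists of a vertex of $G$, its \emph{center}, and one \emph{$e$-leg} for each edge $e$ of $H$ at $v$. Each leg is a path on $\ell$ vertices whose first vertex is adjacent to the center, and the legs avoid each other and the center. Given spiders for $u$ and $v$, a \emph{link} for $e=uv$ is a path between their $e$-legs which, continued along these legs to the two centers, forms a path of length $\sigma(e)$. It suffices to find a spider for every vertex and a link for every edge, with all spiders and all interiors of links pairwise disjoint.

We build these one at a time from unused vertices. Let $U$ be the set of all vertices used so far, \emph{including those of spiders and links that were later discarded}. Put $M=15D^2m$, and fix disjoint sets $W_1,\dots,W_D\subseteq V(G)$ of size $9Km+M$. At any moment, call a vertex \emph{good} if it is $(W_i\setminus U)$-rich for every $i$, and \emph{bad} otherwise. Two facts will be needed.
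\begin{enumerate}[(a)]
\item A bad vertex stays bad, since $U$ never shrinks.
\item While $|U|\le M$, fewer than $Dm$ vertices are bad, by Lemma \ref{lem:rich}.
\end{enumerate}

\paragraph{The procedure.} Start with $U=\emptyset$. Until every vertex has a spider and every edge has a link, perform the first of the following steps that applies. Each can be carried out provided that $|U|\le M$.
\begin{enumerate}[(1)]
\item \emph{Some vertex $v$ has no spider.} By (b) and $v(G)\ge M+Dm$, there is a good vertex $x\notin U$. Take a $(W_i\setminus U)$-path of length $\ell$ from $x$ for each $1\le i\le\deg_H(v)$. These paths meet only in $x$, and they form a spider for $v$.

\item \emph{Some edge $e=uv$ has no link, and both of its legs contain a good vertex.} Let $x$ and $y$ be such vertices, in positions $a,b\in\{1,\dots,\ell\}$ on the two legs. Put $j=\sigma(e)-a-b-\ell-1$, so that $\ell\le j\le10\ell$. The $(W_1\setminus U)$-paths of length $\ell$ from $x$ end in at least $m$ vertices of $W_1$. The $(W_2\setminus U)$-paths of length $j$ from $y$ end in at least $m$ vertices of $W_2$. Since $G$ is $m$-joined, an edge connects these two sets of ends. With the two corresponding paths, it forms a link for $e$ whose interior avoids $U$.

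\item \emph{Some edge has no link, and one of its legs consists entirely of bad vertices.} Discard the spider containing that leg, together with the at most $D$ links attached to it. All other spiders keep their legs in full.
\end{enumerate}

\paragraph{The count.} We show by induction that $|U|\le M$ at all times. Suppose that this holds before some step, and let $r$ be the number of spiders discarded so far. These spiders are disjoint, and by (a) each contains $\ell$ bad vertices. So (b) gives
\begin{equation}\label{eq:r}
r\ell<Dm.
\end{equation}
If the step is of type (3), then $U$ does not change. Otherwise $r$ does not change, and we count what has been built by the end of the step. The first spiders of the vertices of $H$ have at most $v(H)+2\ell e(H)$ vertices in total. There are at most $r$ further spiders, each with at most $1+D\ell\le2D\ell$ vertices. There are at most $e(H)+Dr$ links, each with fewer than $10\ell$ vertices in its interior. By \eqref{eq:size} and \eqref{eq:r},
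\[
|U|\le v(H)+12\ell e(H)+12Dr\ell\le3m+12D^2m\le M.
\]

Thus the next step can always be carried out, and \eqref{eq:r} always holds. In particular there are finitely many steps of type (3), and hence finitely many steps altogether. When the procedure stops, we have a copy of $H^\sigma$.
\end{proof}

\section{Application to size-Ramsey numbers}\label{sec:ramsey}

\subsection{Preliminaries}

It remains to find a monochromatic graph to which Theorem \ref{thm:embed} applies.

\begin{lemma}\label{lem:ramsey}
For all $k\ge1$ and $q\ge2$ there is $Q=Q(k,q)\in\mathbb N$ such that the following holds for every $m\in\mathbb N$. Every $k$-edge-colored $m$-joined graph $G$ with at least $Qm$ vertices has, for some integer $t\ge m$, a monochromatic $t$-joined subgraph with at least $qt$ vertices.
\end{lemma}

\begin{proof}
We use induction on $k$, starting with $Q(1,q)=q$. For $k\ge2$, let $r=2^h$ be the least power of two with $r\ge2Q(k-1,q)$. Put $Q=rq^h$ and $s=rm$, and call one of the colors red.

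We may assume that, for every integer $t\ge m$, every set of $qt$ vertices contains two disjoint sets of size $t$ with no red edge between them. Indeed, otherwise the red graph on that set is $t$-joined and we are done. Apply this to a set of $Qm=q^hs$ vertices, then to each of the two resulting sets, and so on. After $h$ rounds we have disjoint sets $A_1,\dots,A_r$ of size $s$, with no red edge between any two of them.

Let $G'$ be the graph of non-red edges of $G$ on $A_1\cup\dots\cup A_r$. We claim that $G'$ is $2s$-joined. A set $X\subseteq V(G')$ with $|X|\ge2s$ has at least $m$ vertices in each of two different sets $A_i$, as otherwise $|X|<s+rm=2s$. So for any two disjoint such sets $X$ and $Y$ there are $i\ne j$ with $|X\cap A_i|\ge m$ and $|Y\cap A_j|\ge m$. Since $G$ is $m$-joined, it has an edge between $X\cap A_i$ and $Y\cap A_j$, and this edge is not red. This proves the claim.

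The graph $G'$ is colored with $k-1$ colors and has $rs\ge Q(k-1,q)\cdot2s$ vertices. The induction hypothesis, with $2s$ in place of $m$, gives the required subgraph.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pak}}

We recall the statement.

\begin{restated}
\PakStatement
\end{restated}

\begin{proof}
We may assume that $D\ge2$ and $\delta\le1/2$. Set
\[
K=\lceil\exp(10/\delta)\rceil,\qquad q=D(9K+15D^2),\qquad Q=Q(k,q),\qquad\eta=\alpha=\frac1{2Q},\qquad C=QK.
\]
From $Cn\le e(G)\le n^2/2$ we get $\eta n\ge K$. Hence $m=\lceil\eta n\rceil$ satisfies $Qm\le2Q\eta n=n$. Any two disjoint sets $X,Y$ of size at least $m$ have $e(X,Y)\ge(1-\eta)p|X||Y|>0$, so $G$ is $m$-joined. By Lemma \ref{lem:ramsey}, there is a monochromatic $t$-joined subgraph $G'$ with at least $qt$ vertices, where $K\le\alpha n\le t\le n$.

Let $\ell=\lfloor(\delta\log t)/5\rfloor$. Since $\delta\log t\ge10$, we have $\ell\ge(\delta\log t)/10\ge 1$, and so
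\[
2^{10\ell}\le t^{2\delta}\le t\le\exp(10\ell/\delta)\le K^\ell.
\]
This is \eqref{eq:par} with $t$ in place of $m$. Every $H^\sigma$ as in the statement has $v(H^\sigma)\le\alpha n\le t$ and $\sigma(e)\ge\delta\log n\ge5\ell$ for all $e$. By Theorem \ref{thm:embed}, all of them are contained in $G'$.
\end{proof}

\begin{remark}
The hypotheses on $G$ were used only to see that $n\ge2C$ and that $G$ is $\lceil\eta n\rceil$-joined, so the conclusion holds for all such graphs. Also, $Q(k,q)\le(4Q(k-1,q))^{1+\log_2q}$, so for fixed $D$ and $\delta$ our constants are at most doubly exponential in $k$. For specially constructed hosts, singly exponential bounds are given in \cite{JKM1}.
\end{remark}

\end{document}
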